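\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cli}{\mathcal{I}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Cyclical Long Memory:\\ Envelopes, Squares, and Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kechagias, Pipiras and Zoubouloglou showed that random modulation of a bivariate fractionally integrated series produces cyclical long memory with any admissible phase and with an explicit autocovariance function. A short, self-contained proof of this result is given. The bivariate series is read as one complex series, whose autocovariance follows from a beta integral. The two constraints on the phase then turn out to be squares of independent linear forms in the parameters. No results on multivariate long memory are used. The same model also shows, without regularity assumptions, that no other phase can occur.
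\end{abstract}

\section{Introduction}\label{sec:intro}

This note simplifies the proof of the main result of Kechagias, Pipiras and Zoubouloglou \cite{KPZ} on cyclical long memory. All series below are indexed by $\ZZ$ and have mean zero. An autocovariance function (ACVF) $\gamma$ and its spectral density $f$ are related by $\gamma(h)=\int_{-\pi}^{\pi}e^{ih\lambda}f(\lambda)\,d\lambda$, and $f$ is extended with period $2\pi$.

Fix $d\in(0,1/2)$ and $\lambda_0\in(0,\pi)$. A real second-order stationary series $X$ has \emph{cyclical long memory} (CLM) with amplitude $c_\gamma>0$ and \emph{cyclical phase} $\phi\in(-\pi,\pi]$ if
\begin{equation}\label{eq:time}
\gamma_X(h)=\big(c_\gamma\cos(\lambda_0h+\phi)+o(1)\big)h^{2d-1},\qquad h\to\infty .
\end{equation}
The corresponding condition on the spectral density is
\begin{equation}\label{eq:spec}
|\lambda-\lambda_0|^{2d}f_X(\lambda)\to c_f^{\pm},\qquad \lambda\to\lambda_0^{\pm},
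\end{equation}
with finite $c_f^\pm\ge0$, not both zero. The phase is called \emph{admissible} if it lies in
\[
\cli_d\doteq[-\phi_d,\phi_d],\qquad \phi_d\doteq(\tfrac12-d)\pi .
\]

The best known CLM model is the Gegenbauer series \cite{Hos,GZW}, which has $\phi=0$. Another construction, familiar in signal processing \cite{Pap}, is \emph{random modulation} (RMod) of a stationary bivariate series $Y_n=(Y_{1,n},Y_{2,n})^T$:
\begin{equation}\label{eq:rmod}
X_n\doteq\cos(\lambda_0n)Y_{1,n}+\sin(\lambda_0n)Y_{2,n}.
\end{equation}
Here the matrix ACVF $\gamma_Y(h)=\EE Y_{n+h}Y_n^T$ is required to satisfy
\begin{equation}\label{eq:P}\tag{P}
\gamma_{Y,11}=\gamma_{Y,22},\qquad \gamma_{Y,12}=-\gamma_{Y,21}.
\end{equation}
Under \eqref{eq:P} the two components must share a memory parameter, and $Y$ has \emph{bivariate long memory} (LM) if
\begin{equation}\label{eq:LM}
h^{1-2d}\gamma_Y(h)\to\begin{pmatrix}r_0&-r_1\\ r_1&r_0\end{pmatrix},\qquad h\to\infty,\quad\text{with } r_0>0 .
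\end{equation}
Proietti and Maddanu \cite{PM} took independent components, which again gives $\phi=0$. For later work on \eqref{eq:rmod}, see Lenart \cite{Len} on stationarity and amplitudes, and Woszczek and Wy{\l}oma\'nska \cite{WW} on modulated fractional Gaussian noise. The two questions of \cite{KPZ} are these:
\begin{description}
\item[Q1:] Can every admissible phase be obtained by modulating a bivariate LM series satisfying \eqref{eq:P}?
\item[Q2:] Can this be done within a parametric family whose ACVF is explicit?
\end{description}
The main result of \cite{KPZ} answers both positively, using a model called FRMod$(0,d,0)$. It is stated, with its explicit formulas, as Theorem \ref{thm:main} below.

The proof in \cite{KPZ} works with $2\times2$ matrices and rests on three results of Kechagias and Pipiras \cite[Propositions 2.1, 3.1 and 5.1]{KP}. These give the passage between the time and spectral domains, the covariance asymptotics of two-sided linear series, and the ACVF of a two-sided vector FARIMA series. The range of the phase is then found in the spectral domain, and parameters with a given phase are found from a quartic equation. The proof here needs none of these steps. It has three ingredients:
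\begin{enumerate}
\item The model is a scalar filter with one complex parameter $q$.
\item Its ACVF has three terms, two binomial coefficients and one beta integral.
\item The identity $|z|^2+\re z^2=2(\re z)^2$ gives both the range of the phase and a linear system for $q$.
\end{enumerate}
The accompanying statements of \cite{KPZ} about general series then follow by comparison with this one model, which reverses the order of the original argument.

The model and its formulas are due to \cite{KPZ}, and the tools are classical. Complex envelopes and proper complex series are standard in signal processing \cite{Pap,NM}. Their long memory versions are studied by Coeurjolly and Porcu \cite{CP}. Lemma \ref{lem:beta} is Hosking's formula \cite{Hos}, proved by the usual Euler-integral derivation of Gauss's hypergeometric sum \cite[Section 2.2]{AAR}. Proposition \ref{prop:abel} uses the standard Abelian argument for power series. What this note adds is the shorter route, and the absence of regularity assumptions in Corollary \ref{cor:general}.

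Section \ref{sec:prelim} sets up the complex notation. Section \ref{sec:clm} proves the main theorem and then the statements about general series. Section \ref{sec:ext} treats unequal memory parameters and gives a second model with an elementary ACVF. Section \ref{sec:concl} sums up. Results of \cite{KPZ} are numbered as in its arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Complex Envelope}

Put $Z_n\doteq Y_{1,n}-iY_{2,n}$, so that $X_n=\re(e^{i\lambda_0n}Z_n)$. Since
\[
\EE Z_{n+h}Z_n=(\gamma_{Y,11}-\gamma_{Y,22})(h)-i(\gamma_{Y,12}+\gamma_{Y,21})(h),
\]
property \eqref{eq:P} says that $\EE Z_mZ_n=0$ for all $m,n$, that is, $Z$ is \emph{proper}. In that case $\gamma_Y$ is encoded by the nonnegative definite sequence
\begin{equation}\label{eq:rho}
\rho(h)\doteq\tfrac12\EE Z_{n+h}\overline{Z_n}=\gamma_{Y,11}(h)+i\gamma_{Y,12}(h),
\end{equation}
and \eqref{eq:LM} reads $\rho(h)\sim Rh^{2d-1}$ with $R\doteq r_0-ir_1$. The next result contains Proposition 3.3 of \cite{KPZ}.

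\begin{proposition}\label{prop:env}
Assume \eqref{eq:P}. Then $X$ is second-order stationary and
\begin{equation}\label{eq:gammaX}
\gamma_X(h)=\re\big(e^{i\lambda_0h}\rho(h)\big).
\end{equation}
Under \eqref{eq:LM}, it has CLM with $c_\gamma e^{i\phi}=R$. If $\rho$ has a spectral density $s$, then
\begin{equation}\label{eq:dens}
f_{Y,11}(\lambda)=\frac{s(\lambda)+s(-\lambda)}2,\quad
f_{Y,12}(\lambda)=\frac{s(\lambda)-s(-\lambda)}{2i},\quad
f_X(\lambda)=\frac{s(\lambda-\lambda_0)+s(-\lambda-\lambda_0)}2 .
\end{equation}
\end{proposition}

\begin{proof}
Apply $\re u\,\re v=\frac12\re(uv+u\bar v)$ to $X_{n+h}X_n$. The term $uv$ has mean zero, which gives \eqref{eq:gammaX} and hence the CLM statement. For \eqref{eq:dens}, use \eqref{eq:rho} and \eqref{eq:gammaX}: conjugating a sequence reflects its density, and multiplying by $e^{i\lambda_0h}$ shifts the density by $\lambda_0$.
\end{proof}

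\subsection{Linear Series}

Let $\veps_n=(\veps_{1,n},\veps_{2,n})^T$ be white noise with covariance $I_2$, and let
\begin{equation}\label{eq:lin}
Y_n=\sum_{l\in\ZZ}\begin{pmatrix}a_{0,l}&a_{1,l}\\-a_{1,l}&a_{0,l}\end{pmatrix}\veps_{n-l},
\qquad \alpha_l\doteq a_{0,l}+ia_{1,l},\qquad \sum_l|\alpha_l|^2<\infty .
\end{equation}
With $\eta_n\doteq\veps_{1,n}-i\veps_{2,n}$, this is the scalar filter $Z_n=\sum_l\alpha_l\eta_{n-l}$. The following is Proposition 2.1 and Theorem 2.4 of \cite{KPZ}; special cases appear in \cite{PM,Len}.

\begin{proposition}\label{prop:lin}
The series \eqref{eq:lin} satisfies \eqref{eq:P}, with
\begin{equation}\label{eq:linrho}
\rho(h)=\sum_l\alpha_{l+h}\overline{\alpha_l},\qquad
s(\lambda)=\frac1{2\pi}\Big|\sum_l\alpha_le^{-il\lambda}\Big|^2 .
\end{equation}
Moreover, with $\beta_j\doteq e^{i\lambda_0j}\alpha_j$,
\begin{equation}\label{eq:linX}
X_n=\sum_j(\re\beta_j,\ \im\beta_j)\,\tilde\veps_{n-j},\qquad
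\tilde\veps_n\doteq\begin{pmatrix}\cos\lambda_0n&\sin\lambda_0n\\-\sin\lambda_0n&\cos\lambda_0n\end{pmatrix}\veps_n,
\end{equation}
and $\tilde\veps$ is white noise with covariance $I_2$.
\end{proposition}

\begin{proof}
We have $\EE\eta_m\eta_n=0$ and $\EE\eta_m\overline{\eta_n}=2\delta_{mn}$. This gives \eqref{eq:P} and the formula for $\rho$, and Parseval's identity gives $s$. Next, $e^{i\lambda_0n}Z_n=\sum_j\beta_j\tilde\eta_{n-j}$, where $\tilde\eta_n\doteq e^{i\lambda_0n}\eta_n=\tilde\veps_{1,n}-i\tilde\veps_{2,n}$. Take real parts. The noise stays white because the matrices in \eqref{eq:linX} are orthogonal.
\end{proof}

\begin{remark}
In \cite{KPZ} the sines defining $\tilde\veps_n$ are printed with a factor $\operatorname{sign}(n)$. That factor should be dropped, as the case $\alpha_l=\delta_{l0}$, $n=-1$ shows.
\end{remark}

\subsection{Fractional Coefficients and the Admissible Sector}

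For $\nu>0$, let $c_{\nu,k}=\Gamma(k+\nu)/(\Gamma(\nu)k!)$ for $k\ge0$, and $c_{\nu,k}=0$ for $k<0$. Thus
\[
\sum_kc_{\nu,k}z^k=(1-z)^{-\nu}\quad(|z|<1),\qquad c_{\nu,k}\sim k^{\nu-1}/\Gamma(\nu)\quad(k\to\infty).
\]
About the gamma function we use only its defining integral, the beta integral, the formula $\Gamma(x)\Gamma(1-x)=\pi/\sin\pi x$, and $\Gamma(h+x)/\Gamma(h+y)\sim h^{x-y}$.

\begin{lemma}\label{lem:beta}
For $h\ge0$,
\[
\psi(h)\doteq\sum_kc_{d,k+h}c_{d,k}=\frac{\sin\pi d}{\pi}\,\frac{\Gamma(1-2d)\Gamma(h+d)}{\Gamma(h+1-d)},
\qquad\text{and}\qquad
\psi(h)\sim\frac{h^{2d-1}}{2\Gamma(2d)\cos\pi d}.
\]
\end{lemma}

\begin{proof}
For $k\ge0$, the beta integral gives $c_{d,k+h}=\frac{\sin\pi d}{\pi}\int_0^1t^{k+h+d-1}(1-t)^{-d}dt$. Multiply by $c_{d,k}$ and sum the positive terms under the integral:
\[
\psi(h)=\frac{\sin\pi d}{\pi}\int_0^1t^{h+d-1}(1-t)^{-2d}\,dt .
\]
This is again a beta integral. For the asymptotics, use $\Gamma(1-2d)\Gamma(2d)=\pi/\sin2\pi d$.
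\end{proof}

Finally, put $L_\pm(R)\doteq\re(Re^{\mp i\pi d})$ for $R\in\CC$. The map $(L_+,L_-):\CC\to\RR^2$ is a real-linear bijection, since $\sin2\pi d\ne0$. Also $L_\pm(ce^{i\phi})=c\cos(\pi d\mp\phi)$, so
\begin{equation}\label{eq:sector}
S_d\doteq\{ce^{i\phi}:c\ge0,\ \phi\in\cli_d\}=\{R:L_+(R)\ge0,\ L_-(R)\ge0\}.
\end{equation}

\section{CLM From Random Modulation}\label{sec:clm}

\subsection{The Parametric Model}

Let $B$ denote the backward shift. The FRMod$(0,d,0)$ series of \cite{KPZ} is the modulation \eqref{eq:rmod} of
\begin{equation}\label{eq:model}
Y_n=(I-B)^{-d}Q\veps_n+(I-B^{-1})^{-d}Q^T\veps_n,\qquad Q=\begin{pmatrix}q_0&q_1\\-q_1&q_0\end{pmatrix}.
\end{equation}
With $q\doteq q_0+iq_1$, this is \eqref{eq:lin} with $\alpha_l=q\,c_{d,l}+\bar q\,c_{d,-l}$, which is square summable because $d<1/2$. Write $\rho_q$ and $s_q$ for its $\rho$ and $s$, and set
\begin{equation}\label{eq:Ru}
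R_q\doteq\frac1{\Gamma(2d)}\Big(\frac{|q|^2}{\cos\pi d}+q^2\Big),\qquad
u_\pm\doteq\re\big(qe^{\mp i\pi d/2}\big)=q_0\cos\frac{\pi d}2\pm q_1\sin\frac{\pi d}2 .
\end{equation}

\begin{theorem}\label{thm:main}
For $q\neq0$, the series \eqref{eq:model} is bivariate LM and satisfies \eqref{eq:P}. Furthermore:
\begin{enumerate}
\item[(i)] The ACVFs and spectral densities of $Y$ and $X$ are given by \eqref{eq:rho}--\eqref{eq:dens}, with
\begin{align}
\rho_q(h)&=2|q|^2\psi(|h|)+q^2c_{2d,h}+\bar q^2c_{2d,-h},&&h\in\ZZ,\label{eq:rhoq}\\
s_q(\lambda)&=\frac2\pi\Big(2\sin\frac\lambda2\Big)^{-2d}\Big[\re\big(qe^{id(\lambda-\pi)/2}\big)\Big]^2,&&0<\lambda<2\pi.\label{eq:sq}
\end{align}
\item[(ii)] The series $X$ satisfies both \eqref{eq:time} and \eqref{eq:spec}, with
\begin{equation}\label{eq:const}
c_\gamma e^{i\phi}=R_q,\qquad c_f^\pm=\frac{u_\pm^2}\pi=\frac{c_\gamma}{2\pi}\Gamma(2d)\cos(\pi d\mp\phi).
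\end{equation}
\item[(iii)] As $q$ varies, $(c_\gamma,\phi)$ takes exactly the values in $(0,\infty)\times\cli_d$. Given such a pair, compute $c_f^\pm$ from the last expression in \eqref{eq:const}. The pair is then attained at
\begin{equation}\label{eq:inverse}
q_0=\frac{\sqrt{\pi c_f^+}+\sqrt{\pi c_f^-}}{2\cos(\pi d/2)},\qquad
q_1=\frac{\sqrt{\pi c_f^+}-\sqrt{\pi c_f^-}}{2\sin(\pi d/2)} .
\end{equation}
At the boundary, $\phi=\pm\phi_d\iff c_f^\mp=0\iff q_0=\pm q_1\tan(\pi d/2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Property \eqref{eq:P} holds by Proposition \ref{prop:lin}.

(i) By \eqref{eq:linrho},
\[
\rho_q(h)=\sum_l(q\,c_{d,l+h}+\bar q\,c_{d,-l-h})(\bar q\,c_{d,l}+q\,c_{d,-l}).
\]
The two sums multiplying $|q|^2$ both equal $\psi(|h|)$. The sums multiplying $q^2$ and $\bar q^2$ are the coefficients of $z^{h}$ and $z^{-h}$ in $(1-z)^{-d}(1-z)^{-d}$. This proves \eqref{eq:rhoq}. The $L^2$ sum $\sum_kc_{d,k}e^{-ik\lambda}$ equals its Abel limit $(1-e^{-i\lambda})^{-d}$, so
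\[
\sum_l\alpha_le^{-il\lambda}=2\re\big(q(1-e^{-i\lambda})^{-d}\big).
\]
Since $1-e^{-i\lambda}=2\sin(\lambda/2)e^{i(\pi-\lambda)/2}$, we get \eqref{eq:sq}.

(ii) By \eqref{eq:rhoq} and Lemma \ref{lem:beta}, $\rho_q(h)\sim R_qh^{2d-1}$, and $\re R_q>0$ because $0<\cos\pi d<1$. So $Y$ is bivariate LM, and $c_\gamma e^{i\phi}=R_q$ by Proposition \ref{prop:env}. Letting $\lambda\to0^+$ and $\lambda\to2\pi^-$ in \eqref{eq:sq} gives
\begin{equation}\label{eq:slim}
|\lambda|^{2d}s_q(\lambda)\to2u_\pm^2/\pi,\qquad\lambda\to0^\pm .
\end{equation}
As $s_q$ is continuous at $-2\lambda_0$, formula \eqref{eq:dens} gives $c_f^\pm=u_\pm^2/\pi$. The last equality in \eqref{eq:const} is $|z|^2+\re z^2=2(\re z)^2$ at $z=qe^{\mp i\pi d/2}$:
\begin{equation}\label{eq:square}
\Gamma(2d)L_\pm(R_q)=|q|^2+\re\big(q^2e^{\mp i\pi d}\big)=2u_\pm^2 .
\end{equation}

(iii) The map $(q_0,q_1)\mapsto(u_+,u_-)$ is a linear bijection of $\RR^2$. Hence $(u_+^2,u_-^2)$ fills the quadrant $[0,\infty)^2$ and vanishes only at $q=0$. By \eqref{eq:square} and \eqref{eq:sector}, $R_q$ fills $S_d\setminus\{0\}$ as $q$ ranges over $\CC\setminus\{0\}$. Solving $u_\pm=(\pi c_f^\pm)^{1/2}$ gives \eqref{eq:inverse}. Each of the three boundary conditions says that $u_\mp=0$.
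\end{proof}

\begin{remark}
Real and imaginary parts of \eqref{eq:rhoq} give
\begin{align*}
\gamma_{Y,11}(h)&=2(q_0^2+q_1^2)\psi(|h|)+(q_0^2-q_1^2)(c_{2d,h}+c_{2d,-h}),\\
\gamma_{Y,12}(h)&=2q_0q_1\operatorname{sign}(h)\,c_{2d,|h|}.
\end{align*}
For $0<\lambda\le\pi$, relations \eqref{eq:dens} and \eqref{eq:sq} give
\begin{align*}
f_{Y,11}(\lambda)&=\tfrac1\pi\big(2\sin\tfrac\lambda2\big)^{-2d}\big[q_0^2+q_1^2+(q_0^2-q_1^2)\cos(d(\lambda-\pi))\big],\\
f_{Y,12}(\lambda)&=\tfrac{2i}\pi\big(2\sin\tfrac\lambda2\big)^{-2d}q_0q_1\sin(d(\lambda-\pi)).
\end{align*}
These are the formulas of Propositions 3.5 and 3.6 in \cite{KPZ}, where $h$ should be read as $|h|$ in the gamma functions of $\gamma_{Y,12}$.
\end{remark}

\subsection{General Series by Comparison}

Questions Q1 and Q2 are now settled. Proposition 3.1 of \cite{KPZ} also computes the limiting constants of more general series. Both of its parts follow from Theorem \ref{thm:main}, with the model $q=1$ serving as a majorant.

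\begin{proposition}\label{prop:compare}
In \eqref{eq:lin}, suppose that $l^{1-d}\alpha_l\to a$ and $l^{1-d}\alpha_{-l}\to\bar a$ as $l\to\infty$, where $a=a_0+ia_1\neq0$. Then \eqref{eq:LM} holds with $R=R_q$ for $q=\Gamma(d)a$. That is,
\[
r_0=\frac{\Gamma(d)^2}{\Gamma(2d)}\Big(\frac{a_0^2+a_1^2}{\cos\pi d}+a_0^2-a_1^2\Big),\qquad
r_1=-2a_0a_1\frac{\Gamma(d)^2}{\Gamma(2d)} .
\]
\end{proposition}

\begin{proof}
Let $\alpha'_l$ be the coefficients of \eqref{eq:model} for this $q$, and let $b_l>0$ be those for $q=1$. Then $|\alpha_l|,|\alpha_l'|\le Cb_l$ for some $C$. Given $\delta>0$, we have $|\alpha_l-\alpha'_l|\le\delta b_l$ for all but finitely many $l$. Therefore
\[
|\rho(h)-\rho_q(h)|\le C\sum_l\big(|\alpha_{l+h}-\alpha'_{l+h}|\,b_l+b_{l+h}|\alpha_l-\alpha'_l|\big)\le2C\delta\rho_1(h)+O(h^{d-1}).
\]
Multiply by $h^{1-2d}$, and let $h\to\infty$ and then $\delta\to0$.
\end{proof}

The next statement allows an oscillating term, so that it applies to $X$ as well as to $Y$.

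\begin{proposition}\label{prop:abel}
Let $\kappa$ be a nonnegative definite sequence such that $\kappa(h)=(R+R'e^{i\omega h}+o(1))h^{2d-1}$ as $h\to\infty$, where $R,R'\in\CC$ and $\omega\in\RR\setminus2\pi\ZZ$. Then $R\in S_d$. If, in addition, $\kappa$ has a spectral density $s$ with finite limits $|\lambda|^{2d}s(\lambda)\to\sigma_\pm$ as $\lambda\to0^\pm$, then
\begin{equation}\label{eq:sigma}
\pi\sigma_\pm=\Gamma(2d)L_\pm(R).
\end{equation}
\end{proposition}

\begin{proof}
By Herglotz's theorem, $\kappa(h)=\int e^{ih\lambda}\mu(d\lambda)$ for a finite measure $\mu\ge0$ on $(-\pi,\pi]$. For $\re w>0$, summing a geometric series gives
\begin{equation}\label{eq:poisson}
A_\kappa(w)\doteq\kappa(0)+2\re\sum_{h\ge1}\kappa(h)e^{-wh}=\int\frac{1-e^{-2\re w}}{|1-e^{i\lambda-w}|^2}\,\mu(d\lambda)\ge0 .
\end{equation}
Fix $v$ with $\re v>0$, and let $t\to0^+$. Since $\kappa(h)=\Gamma(2d)(R+R'e^{i\omega h}+o(1))c_{2d,h}$,
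\[
\sum_{h\ge0}\kappa(h)e^{-tvh}=\Gamma(2d)\big[R(1-e^{-tv})^{-2d}+R'(1-e^{i\omega-tv})^{-2d}\big]+o(t^{-2d}).
\]
The error has this order because $\sum_hc_{2d,h}e^{-th\re v}=O(t^{-2d})$, while any fixed number of terms contributes $O(1)$. The term containing $R'$ is bounded, so
\begin{equation}\label{eq:abel}
t^{2d}A_\kappa(tv)\to2\Gamma(2d)\re(Rv^{-2d}).
\end{equation}
This limit is nonnegative. Letting $v\to\pm i$ gives $L_\pm(R)\ge0$, that is, $R\in S_d$.

For the second claim, choose $q$, possibly zero, with $2u_\pm^2/\pi=\sigma_\pm$. Given $\delta>0$, relation \eqref{eq:slim} shows that $|s-s_q|\le\delta s_1$ on a punctured neighborhood of $0$. Away from that neighborhood, the kernel in \eqref{eq:poisson} at $w=tv$ is uniformly bounded for small $t$. Hence
\[
|A_\kappa(tv)-A_{\rho_q}(tv)|\le\delta A_{\rho_1}(tv)+O(1).
\]
Apply \eqref{eq:abel} to the three sequences and let $\delta\to0$. This gives $\re((R-R_q)v^{-2d})=0$ for every $v$. So $L_\pm(R)=L_\pm(R_q)$, and \eqref{eq:sigma} follows from \eqref{eq:square}.
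\end{proof}

\begin{corollary}\label{cor:general}
\begin{enumerate}
\item[(i)] Every stationary series satisfying \eqref{eq:time} has $\phi\in\cli_d$. If it also satisfies \eqref{eq:spec}, then $c_f^\pm=\frac{c_\gamma}{2\pi}\Gamma(2d)\cos(\pi d\mp\phi)$.
\item[(ii)] Let $Y$ satisfy \eqref{eq:P} and \eqref{eq:LM}. If $\lambda^{2d}f_{Y,11}(\lambda)\to g_0$ and $\lambda^{2d}f_{Y,12}(\lambda)\to ig_1$ as $\lambda\to0^+$, then
\[
g_0=\frac{\Gamma(2d)}\pi\,r_0\cos\pi d,\qquad g_1=\frac{\Gamma(2d)}\pi\,r_1\sin\pi d .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $\kappa(h)=2e^{-i\lambda_0h}\gamma_X(h)$. Then $R=c_\gamma e^{i\phi}$, $R'=\bar R$, $\omega=-2\lambda_0$ and $\sigma_\pm=2c_f^\pm$. For (ii), take $\kappa=\rho$. Then $R=r_0-ir_1$ and $R'=0$, and $\sigma_\pm=g_0\mp g_1$ by \eqref{eq:dens}.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Unequal Memory Parameters}

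Suppose that $c_f^-=0$ in Theorem \ref{thm:main}. The smooth function in square brackets in \eqref{eq:sq} then vanishes at $2\pi$, so $s_q(\lambda)=O(|\lambda|^{2-2d})$ as $\lambda\to0^-$. By \eqref{eq:dens}, $f_X$ stays bounded as $\lambda\to\lambda_0^-$. The case $c_f^+=0$ is symmetric.

Now add two uncorrelated boundary models, one with exponent $d_+$ and $c_f^-=0$, the other with exponent $d_-$ and $c_f^+=0$. The sum has an explicit ACVF and satisfies $f_X(\lambda)\sim c_\pm|\lambda-\lambda_0|^{-2d_\pm}$ as $\lambda\to\lambda_0^\pm$. By \eqref{eq:inverse}, any constants $c_\pm>0$ can be obtained. This recovers the construction of \cite[Section 4.1]{KPZ}.

\subsection{A Model with an Elementary ACVF}

If the particular filter \eqref{eq:model} is not required, one gamma integral answers both Q1 and Q2.

\begin{proposition}\label{prop:gamma}
For any $c_f^\pm\ge0$, not both zero, there is a bivariate LM series of the form \eqref{eq:lin} whose modulation satisfies \eqref{eq:spec} and has
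\[
\gamma_X(h)=2\Gamma(1-2d)(1+h^2)^{d-1/2}\sum_{\pm}c_f^\pm\cos\big(\lambda_0h\pm(1-2d)\arctan h\big).
\]
These series attain every $(c_\gamma,\phi)\in(0,\infty)\times\cli_d$.
\end{proposition}

\begin{proof}
Let $p(x)=2c_f^\pm|x|^{-2d}e^{-|x|}$ for $\pm x>0$, and put $s(\lambda)=\sum_kp(\lambda+2\pi k)$. Define $\alpha_l$ by $\sum_l\alpha_le^{-il\lambda}=(2\pi s(\lambda))^{1/2}$ in $L^2$. By \eqref{eq:linrho},
\[
\rho(h)=\int_\RR e^{ihx}p(x)\,dx=2\Gamma(1-2d)\big[c_f^+(1-ih)^{2d-1}+c_f^-(1+ih)^{2d-1}\big].
\]
Proposition \ref{prop:env} gives $\gamma_X$, and also \eqref{eq:spec}, because $s-p$ is bounded on $[-\pi,\pi]$. Finally,
\[
h^{1-2d}\rho(h)\to2\Gamma(1-2d)\big(c_f^+e^{i\phi_d}+c_f^-e^{-i\phi_d}\big),
\]
and the nonnegative combinations of $e^{\pm i\phi_d}$ fill $S_d$.
\end{proof}

Another explicit envelope is the circularly symmetric fractional Gaussian noise of \cite{CP}, with Hurst index $H=d+1/2$. The condition for its covariance to be valid, due to Amblard et al.\ \cite{ACLP}, describes the same sector $S_d$.

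\section{Conclusions}\label{sec:concl}

The main result of \cite{KPZ}, including the boundary phases and the explicit formulas, follows from a beta integral and the identity \eqref{eq:square}. The admissible phases are the directions of a sector, and the FRMod model covers that sector by squaring two linear coordinates. Positivity of the Poisson kernel shows that no stationary series can leave it.

The appendices of \cite{KPZ} also give conditions under which either of \eqref{eq:time} and \eqref{eq:spec} implies the other for a general series. Those implications are neither used nor reproved here. For the models above, both properties were checked directly.

\end{document}
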